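# Alexandrov's method for the subsolution theorems on Hermitian manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kołodziej and Nguyen proved that the Dirichlet problem for the complex Monge–Ampère equation on a compact Hermitian manifold with boundary has a bounded solution whenever it has a bounded subsolution. They also proved that this solution is Hölder continuous if the subsolution is. We give short proofs of both theorems in full generality. For existence, we prescribe finitely many masses by adjusting finitely many heights of an obstacle, and pass to the limit once. This uses only basic Bedford–Taylor theory. It needs no smooth solutions, no comparison principle and no earlier subsolution theorem.

## 1. Introduction

Let $(\overline M,\omega)$ be a smooth compact connected Hermitian manifold of dimension $n$, with interior $M$ and non-empty boundary $\partial M$. Let $\mu$ be a positive Radon measure on $M$, possibly of infinite mass, and let $\varphi\in C^0(\partial M)$. Write $\mathcal P$ for the set of bounded $\omega$-plurisubharmonic ($\omega$-psh) functions on $M$, and put
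$$\mathrm{MA}(v)=(\omega+dd^cv)^n .$$
We call $v\in\mathcal P$ a *subsolution* if $\mathrm{MA}(v)\ge\mu$.

**Theorem A** ([KN, Theorem 1.2]). *Suppose that there is a subsolution $\underline u$ with $\lim_{z\to x}\underline u(z)=\varphi(x)$ for all $x\in\partial M$. Then*
$$u=\sup\Big\{v:\ v\text{ is a subsolution},\ \limsup_{z\to x}v(z)\le\varphi(x)\ \text{ for all }x\in\partial M\Big\}$$
*belongs to $\mathcal P$, has boundary limit $\varphi$, and satisfies $\mathrm{MA}(u)=\mu$.*

**Theorem B** ([KN, Theorem 1.4]). *If moreover $\underline u\in C^{0,\alpha}(\overline M)$ with $0<\alpha\le1$, then $u\in C^{0,\gamma}(\overline M)$ for some $\gamma=\gamma(n,\alpha)>0$.*

### Previous proofs

For $(dd^cu)^n=\mu$ in a strictly pseudoconvex domain, the bounded subsolution theorem is due to Kołodziej [Ko95]. That case also follows from Cegrell's energy theory [Ce], and it has a variational proof (see [GLZ, §2]). The variational proof needs an energy functional, which is not available for general Hermitian $\omega$. The Hölder theorem in such domains is due to Nguyen [Ng].

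The proof of Theorem A in [KN] first solves the Dirichlet problem in a ball, by three reductions and two rounds of approximation, and then lifts subsolutions. It relies on:

- the smooth solutions of Guan and Li [GLi];
- the continuous solutions and the Hermitian comparison principle of [KN15];
- mass estimates and convergence theorems in Cegrell's classes.

The later papers [KN22, KN23] extend this approach to other equations. I know of no simpler earlier proof in the Hermitian setting.

The proof of Theorem B in [KN] uses capacity estimates in boundary charts, a global stability theorem, a separate proof of continuity, and Demailly's regularization.

### What is new

The theorems are those of [KN]; the proofs are new. Theorem A is reduced to one local statement. Call a subsolution $u$ *maximal* in an open set $\Omega$ if the only subsolution $v\ge u$ that equals $u$ outside a compact subset of $\Omega$ is $u$ itself.

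**Proposition.** *On any complex manifold $M$ with a smooth real $(1,1)$-form $\omega$, a subsolution that is maximal in $M$ satisfies $\mathrm{MA}(u)=\mu$.*

We prove this by a finite-dimensional argument. The only nonlinear existence result we quote is balayage for $(dd^cf)^n=0$ in a Euclidean ball. None of the three ingredients listed above is used. Nor is [Ko95], which the case $\omega=0$ reproves. The proof of Theorem A is complete at the end of Section 3.

In the proof of Theorem B (Section 4), maximality replaces the comparison principle, and all Monge–Ampère estimates take place in one small interior ball. We need no capacity estimates, no curvature computation and no prior knowledge that $u$ is continuous.

### Borrowed ideas

Adjusting heights to prescribe masses is the method of Alexandrov and Pogorelov for the real equation (see [Al, OP]). There the masses sit at points. Bounded psh functions cannot charge points, so we use compact sets and measure the heights from the subsolution. The convexity argument for (5) is Cegrell's [Ce]. It is also used in [KN], as is the device of taking a maximum with the limit function.

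In Section 4, the induction proving (6) goes back to [DNS], and the iteration is of the De Giorgi type used in [Ko98]. Local auxiliary equations appear in [GP, CL], and regularization by suprema in [CL]. The use of Kiselman's transform, including the last step of the proof, follows [DDGHKZ]. The gluing is Richberg's, as in [BK].

## 2. Standard facts

In a chart we write $\beta=dd^c|z|^2$. The abbreviation "q.e." means outside a pluripolar set.

Locally choose a smooth $g$ with $dd^cg\ge\omega$. For $v\in\mathcal P$ the function $v+g$ is psh, and by definition
$$\mathrm{MA}(v)=\sum_{k=0}^n\binom nk\,(dd^c(v+g))^k\wedge(\omega-dd^cg)^{n-k}.$$
Mollifying the functions and $\omega$ together shows that, for bounded psh $\psi$,
$$0\le \mathrm{MA}(v)\le (dd^c(v+g))^n,\qquad \mathrm{MA}(v+\psi)\ge(dd^c\psi)^n. \tag{1}$$
The same expansion transfers the following local facts from psh to $\omega$-psh functions. See [BT82, BT87, GZ] for the psh case and [DK, GLu] for the transfer.

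**(P1) Negligible sets and compactness.** The measure $\mathrm{MA}(v)$ does not charge pluripolar sets. The upper semicontinuous regularization of the supremum of a uniformly bounded family in $\mathcal P$ lies in $\mathcal P$ and equals the supremum q.e. A uniformly bounded sequence in $\mathcal P$ has a subsequence converging in $L^1_{loc}$ to an element of $\mathcal P$. If such a sequence $v_j$ converges to $v$, then $(\sup_{j\ge k}v_j)^*\downarrow v$, and so $\limsup v_j=v$ q.e.

**(P2) Convergence.** If $v_j,v\in\mathcal P$ are uniformly bounded and $v_j\to v$ in capacity, then $\mathrm{MA}(v_j)\to\mathrm{MA}(v)$ weakly. This covers uniform convergence and a.e. monotone convergence. By (P1) and squeezing, it also covers the case where $v_j\ge v$ and $v_j\to v$ in $L^1_{loc}$.

**(P3) Maxima.** For $v,w\in\mathcal P$,
$$\mathrm{MA}(\max(v,w))\ge\mathbf 1_{\{v\ge w\}}\mathrm{MA}(v).$$
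(Apply plurifine locality to $\max(v+\varepsilon,w)$ and let $\varepsilon\to0$.) Hence the maximum of two subsolutions is a subsolution. Also, if $v\le w$, then $\mathrm{MA}(w)\ge\mathrm{MA}(v)$ on $\{v=w\}$.

We also need one fact about ordinary psh functions.

**(P4) Balayage** [BT82, Proposition 9.1]. Let $f$ be bounded and psh near a closed ball $\overline D\subset\mathbb C^n$. Then there is a bounded psh function $\hat f\ge f$ with $\hat f=f$ outside $D$ and $(dd^c\hat f)^n=0$ in $D$.

We use Choquet's lemma, the gluing lemma, integration by parts and the Chern–Levine–Nirenberg inequality freely.

## 3. Proof of Theorem A

### 3.1. Reduction to the Proposition

Let $h\in C^0(\overline M)$ solve the linear problem
$$(\omega+dd^ch)\wedge\omega^{n-1}=0\ \text{ in }M,\qquad h=\varphi\ \text{ on }\partial M .$$
By the maximum principle, every $v$ in the definition of $u$ satisfies $v\le h$. By Choquet's lemma and (P3), $u^*$ is a.e. the limit of an increasing sequence of subsolutions. So $u^*$ is a subsolution by (P2).

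Since $\underline u\le u^*\le h$, the function $u^*$ has boundary limit $\varphi$. Hence $u=u^*$, and $u$ is maximal in $M$. It remains to prove the Proposition.

### 3.2. The case $\mu=0$

This case is known. We derive it from (P4) by freezing the coefficients of $\omega$, so that no existence theorem for non-closed forms is needed.

**Lemma 1.** *If $w\in\mathcal P$ is maximal in $\Omega$ for the zero measure, then $\mathrm{MA}(w)=0$ in $\Omega$.*

*Proof.* We may assume that $\Omega$ is a small coordinate ball. Fix a smooth $g$ with $dd^cg\ge\omega+\beta$ near $\overline\Omega$. Then $\sigma=(dd^c(w+g))^{n-1}\wedge\beta$ is a finite measure on $\Omega$.

Let $B(a,2r)\Subset\Omega$ with $r$ small. Choose a real quadratic polynomial $q$ such that
$$dd^cq\le\omega\le dd^cq+\varepsilon\beta\quad\text{on }B(a,2r),\qquad \varepsilon=Cr\le1 .$$
Then $f=w+q+\varepsilon(|z-a|^2-r^2)$ is psh there, and $dd^cf\le dd^c(w+g)$. Let $\hat f$ be its balayage in $B(a,r)$.

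The function $\hat f-q$ is $\omega$-psh and equals $w$ on $\partial B(a,r)$. So replacing $w$ by $\max(w,\hat f-q)$ in $B(a,r)$ gives an element of $\mathcal P$. By maximality, $\hat f-q\le w$ in $B(a,r)$. Therefore
$$0\le\hat f-f\le\varepsilon r^2 .$$

Put $T=\sum_{k=0}^{n-1}(dd^cf)^k\wedge(dd^c\hat f)^{n-1-k}$, so that $(dd^cf)^n=dd^c(f-\hat f)\wedge T$ in $B(a,r)$. Take $0\le\chi\in C_c^\infty(B(a,r))$ with $\chi=1$ on $B(a,r/2)$ and $dd^c\chi\ge-Cr^{-2}\beta$. By (1),
$$\mathrm{MA}(w)\big(B(a,r/2)\big)\le\int\chi\,(dd^cf)^n=\int(f-\hat f)\,dd^c\chi\wedge T\le C\varepsilon\int_{B(a,2r)}T\wedge\beta .$$
Since $\hat f=f$ outside $B(a,r)$, Stokes' theorem shows that the last integral equals $n\int_{B(a,2r)}(dd^cf)^{n-1}\wedge\beta$. Thus
$$\mathrm{MA}(w)\big(B(a,r/2)\big)\le Cr\,\sigma\big(B(a,2r)\big).$$
Cover a compact set $K\subset\Omega$ by balls $B(a,r/2)$ such that the balls $B(a,2r)$ have bounded overlap. This gives $\mathrm{MA}(w)(K)\le Cr\,\sigma(\Omega)$. Let $r\to0$. ∎

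### 3.3. Prescribing finitely many masses

Let $u$ be a subsolution and let $B\Subset M$ be a ball whose closure lies in a chart. Put
$$\mathcal C=\{v\in\mathcal P:\ v\ge u\text{ on }M,\ \ v=u\text{ on }M\setminus\overline B\}.$$
The maximum principle for $v+g$ on a slightly larger ball gives a constant $H$ such that $v<u+H$ for all $v\in\mathcal C$. The class $\mathcal C$ is convex, and it is closed under regularized suprema and $L^1_{loc}$ limits.

**Lemma 2.** *Let $K_1,\dots,K_N\subset B$ be disjoint compact sets such that each $u|_{K_i}$ is continuous. Then there are $w\in\mathcal C$ and constants $c_i$ such that, with $\nu=\mathbf 1_B\mathrm{MA}(w)$:*

- (a) *$w\le u+c_i$ q.e. on $K_i$;*
- (b) *$\nu$ is carried by $\bigcup_i\big(K_i\cap\{w=u+c_i\}\big)$;*
- (c) *$\nu(K_i)=\mu(K_i)$ for every $i$.*

*Proof.* For $c\in[0,H]^N$ let $F_c$ equal $u+c_i$ on $K_i$ and $+\infty$ elsewhere. This function is lower semicontinuous. Put
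$$w_c=\sup\{v\in\mathcal C:\ v\le F_c\text{ q.e.}\}.$$
The family contains $u$. By Choquet's lemma and (P1) it contains $w_c^*$, so $w_c$ is its largest member. In particular $w_c$ satisfies (a).

Consider the open set $\Omega=B\cap\{w_c<F_c\}$. Suppose that $v\in\mathcal P$, $v\ge w_c$, and $v=w_c$ outside a compact subset of $\Omega$. On that compact set $F_c-w_c$ has a positive lower bound. So $(1-t)w_c+tv$ belongs to the family for small $t>0$, which forces $v=w_c$. Lemma 1 now gives $\mathrm{MA}(w_c)=0$ in $\Omega$. Since $\{w_c>F_c\}$ is pluripolar, $w_c$ satisfies (b).

It remains to choose $c$. The masses $m_i(c)=\mathrm{MA}(w_c)(K_i)$ have four properties.

1. *Each $m_i$ is continuous.* The function $\max(u,\,w_{c'}-|c-c'|_\infty)$ belongs to the family defining $w_c$. By symmetry, $|w_c-w_{c'}|\le|c-c'|_\infty$. By (b), $m_i(c)=\int\chi_i\,\mathrm{MA}(w_c)$, where $\chi_i\in C_c(B)$ is $1$ on $K_i$ and $0$ on the other sets. Now apply (P2).

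2. *$m_i(0)\ge\mu(K_i)$.* Indeed $w_0\ge u$, with equality q.e. on $K_i$. So (P3) gives $m_i(0)\ge\mathrm{MA}(u)(K_i)\ge\mu(K_i)$.

3. *$m_i(c)=0$ if $c_i=H$.* This follows from (b), since $w_c<u+H$.

4. *If $c'\ge c$ and $c'_k=c_k$, then $m_k(c')\ge m_k(c)$.* Indeed $w_{c'}\ge w_c$, and by (a) equality holds q.e. on $K_k\cap\{w_c=u+c_k\}$. Apply (P3) and (b).

By properties 1 and 2, the set
$$\{c\in[0,H]^N:\ m_i(c)\ge\mu(K_i)\text{ for all }i\}$$
is compact and non-empty. Choose $c$ in it with $\sum c_i$ largest. Suppose that $m_i(c)>\mu(K_i)$ for some $i$. Then $c_i<H$ by property 3. By properties 1 and 4, we can increase $c_i$ slightly and stay in the set, a contradiction. So $w=w_c$ satisfies (c). ∎

### 3.4. Proof of the Proposition

Let $u$ be maximal, and take $B$ as above with $\mu(\partial B)=0$. Such balls cover $M$, so it suffices to prove that $\mathrm{MA}(u)=\mu$ in $B$. Note that $\mu(B)<\infty$, and that $\mu\le\mathrm{MA}(u)$ does not charge pluripolar sets.

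**The approximations.** For each $j$, split $B$ into finitely many Borel sets of diameter at most $1/j$, on each of which $u$ oscillates by at most $1/j$. By Lusin's theorem they contain compact sets $K_i$ such that $u|_{K_i}$ is continuous and $\mu(B\setminus\bigcup K_i)\le1/j$. Let $w_j\in\mathcal C$ and $\nu_j=\mathbf 1_B\mathrm{MA}(w_j)$ be given by Lemma 2.

By (b) and (c),
$$\int f\,d\nu_j\to\int_Bf\,d\mu\qquad\text{for all }f\in C^0(\overline B). \tag{2}$$
Approximating from above by continuous functions, we get
$$\limsup_j\int f\,d\nu_j\le\int_Bf\,d\mu\qquad\text{for bounded upper semicontinuous }f\text{ on }\overline B. \tag{3}$$
Using (b), (c) and (a) in turn,
$$\int_{K_i}w_j\,d\nu_j=\int_{K_i}(u+c_i)\,d\nu_j\ge\int_{K_i}\Big(u+c_i-\frac1j\Big)d\mu\ge\int_{K_i}\Big(w_j-\frac1j\Big)d\mu .$$
The $w_j$ are uniformly bounded, so summing over $i$ gives
$$\int w_j\,d\nu_j\ge\int_Bw_j\,d\mu-\frac Cj. \tag{4}$$

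**The limit.** Pass to a subsequence such that $w_j\to w\in\mathcal C$ in $L^1_{loc}$ and $w_j$ converges weakly in $L^2(B,\mu)$ to some $\tilde w$. By Mazur's lemma, suitable convex combinations $v_k$ of $\{w_j:j\ge k\}$ converge to $\tilde w$ $\mu$-a.e. in $B$. They lie in $\mathcal C$ and converge to $w$ in $L^1_{loc}$, so $\limsup v_k=w$ q.e. by (P1). Hence $\tilde w=w$ $\mu$-a.e., and
$$\int_Bw_j\,d\mu\to\int_Bw\,d\mu. \tag{5}$$

**The limit is a subsolution.** Let $W_k=(\sup_{j\ge k}w_j)^*$, so that $W_k\downarrow w$. Put $\eta_j=\int(w-w_j)_+\,d\nu_j$. For fixed $k$, (3), (4) and (5) give
$$\limsup_j\eta_j\le\limsup_j\int(W_k-w_j)\,d\nu_j\le\int_B(W_k-w)\,d\mu .$$
Letting $k\to\infty$ shows that $\eta_j\to0$. With $\varepsilon_j=\sqrt{\eta_j}+1/j$ we get
$$\nu_j\{w_j+\varepsilon_j<w\}\le\eta_j/\varepsilon_j\to0 .$$
By (P3),
$$\mathrm{MA}\big(\max(w_j+\varepsilon_j,w)\big)\ge\mathbf 1_{\{w_j+\varepsilon_j\ge w\}}\,\nu_j .$$
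The left side tends to $\mathrm{MA}(w)$ by the last case of (P2). The right side tends to $\mathbf 1_B\mu$ by (2). Since $w=u$ outside $\overline B$ and $\mu(\partial B)=0$, the function $w$ is a subsolution on $M$.

**Conclusion.** Maximality gives $w=u$. Thus $w_j\ge u$ and $w_j\to u$ in $L^1_{loc}$, so $\mathrm{MA}(w_j)\to\mathrm{MA}(u)$ by (P2). By (2), $\mathrm{MA}(u)=\mu$ in $B$. This proves the Proposition and Theorem A. ∎

## 4. Proof of Theorem B

Write $B_t=\{|z|<t\}\subset\mathbb C^n$. We use two more classical facts.

**(P5)** If $\psi$ is bounded and psh in $B_2$ with boundary limit $0$, then for $1\le p<\infty$,
$$\|\psi\|_{L^p(B_1)}\le C(n,p)\Big(\int_{B_2}(dd^c\psi)^n\Big)^{1/n}.$$
This combines Błocki's inequality $\int_{B_2}|\psi|^n\beta^n\le C\int_{B_2}(dd^c\psi)^n$ [Bl] with the bound $\|\psi\|_{L^p(B_1)}\le C\|\psi\|_{L^1(B_2)}$, which holds for all psh functions (see [Hö, §4.1]).

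**(P6) Kiselman's minimum principle** [Ki]. Let $\Phi(x,s)$ be psh and bounded below on $\Omega\times\{s\in\mathbb C:0<|s|<\delta\}$. If $\Phi$ depends on $s$ only through $|s|$, then $\inf_s\Phi(\cdot,s)$ is psh in $\Omega$.

### 4.1. Stability in a ball

**Lemma 3.** *On $B_3$, suppose that $\omega\le A\beta$ and $\mu\le(dd^cv)^n$, where $v$ is psh and $\|v\|_{C^{0,\alpha}}\le A$. Let $u$ be a maximal subsolution in $B_3$. Let $w\ge u$ be $\omega$-psh, with $w=u$ outside $B_1$ and $|u|,|w|\le A$. Then*
$$\sup(w-u)\le C\,\|w-u\|_{L^1(B_1)}^{1/\ell},$$
*where $\ell=\ell(n,\alpha)\ge1$ and $C=C(n,\alpha,A)$.*

*Proof.* For $s\ge0$ put
$$f_s=\max(w-s,u)-u,\qquad E_s=\{f_s>0\}\subset B_1,\qquad J(s)=\int f_s\,\beta^n .$$
Adding $A|z|^2$ to both terms shows that $f_s$ is a difference of uniformly bounded psh functions.

*Step 1.* We show that, with $a=(\alpha/2)^n$,
$$\int f_s\,d\mu\le C\,J(s)^a. \tag{6}$$
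Let $I_k=\int f_s\,(dd^cv)^k\wedge\beta^{n-k}$. For $0<\varepsilon<1$, the mollification $v_\varepsilon$ satisfies $|v-v_\varepsilon|\le C\varepsilon^\alpha$ and $dd^cv_\varepsilon\le C\varepsilon^{\alpha-2}\beta$ on $B_2$. Put $T=(dd^cv)^{k-1}\wedge\beta^{n-k}$. Integration by parts and the Chern–Levine–Nirenberg inequality give
$$I_k=\int f_s\,dd^cv_\varepsilon\wedge T+\int(v-v_\varepsilon)\,dd^cf_s\wedge T\le C\varepsilon^{\alpha-2}I_{k-1}+C\varepsilon^\alpha .$$
The same inequality gives $I_{k-1}\le C$. So we may take $\varepsilon$ to be a small fixed multiple of $I_{k-1}^{1/2}$, or let $\varepsilon\to0$ if $I_{k-1}=0$. This yields $I_k\le CI_{k-1}^{\alpha/2}$, and (6) follows.

*Step 2.* We show that, for $1\le p<\infty$,
$$\|f_s\|_{L^p}\le C(n,p)\,\mu(E_s)^{1/n}. \tag{7}$$
The psh function $\max(v-A,\,A(|z|^2-4))$ equals $v-A$ near $\overline B_1$ and tends to $0$ at $\partial B_2$. So Theorem A on $(\overline B_2,\beta)$, applied to the unknown $\psi-|z|^2$, gives a bounded psh function $\psi\le0$ with boundary limit $0$ and
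$$(dd^c\psi)^n=\mathbf 1_{E_s}\mu .$$
The function $\max(u,\,w-s+\psi)$ equals $u$ outside $E_s$. On $E_s$ we have $\mathrm{MA}(w-s+\psi)\ge\mu$ by (1). So this maximum is a subsolution by (P3), and it equals $u$ by maximality. Thus $f_s\le-\psi$, and (P5) gives (7).

*Step 3.* For $t>0$ we have $f_{s+2t}\le t^{1-p}f_{s+t}^p$ and $t\,\mu(E_{s+t})\le\int f_s\,d\mu$. Take $p=2n/a$ and $\ell=p+p/n-1$. Then (7) and (6) give
$$J(s+2t)\le Ct^{1-p}\mu(E_{s+t})^{p/n}\le C_0\,t^{-\ell}J(s)^2 .$$
If $J(0)=0$, then $w=u$. Otherwise define $t_0$ by $t_0^\ell=2^\ell C_0J(0)$, and put $s_0=0$ and $s_{k+1}=s_k+2^{1-k}t_0$. By induction, $J(s_k)\le2^{-\ell k}J(0)$. Hence $J(4t_0)=0$. So $w\le u+4t_0$ almost everywhere, and therefore everywhere. ∎

### 4.2. Regularization

From now on $u$ is the solution of Theorem A. Let $d$ be the distance defined by $\omega$, and put
$$M_t=\{x:\ d(x,\partial M)>t\},\qquad S_tu(x)=\sup\{u(y):\ y\in M,\ d(x,y)\le t\}.$$

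Fix finitely many charts $O_k$ of $\overline M$ (half-balls at the boundary) and relatively open sets $O_k'\Subset O_k$ covering $\overline M$. Fix smooth functions $\chi_k:\overline M\to[0,1]$, supported in $O'_k$, with $\max_k\chi_k\equiv1$. In each chart $\omega$ is comparable to the Euclidean metric. So there is $L>1$ with the following property.

> (∗) For small $t$ and $x\in O_k'\cap M_{Lt}$, the closed Euclidean ball of radius $t$ about $x$ lies in $O_k\cap M$. It contains the $d$-ball of radius $t/L$ about $x$ and is contained in the $d$-ball of radius $Lt$.

For small $0<\delta\le\theta$ define
$$U(x)=\inf_{0<t<\delta}\Big(S_tu(x)+\theta\log\frac\delta t\Big),\qquad\text{so that}\quad u\le U\le S_\delta u .$$
All constants below are independent of $\delta$ and $\theta$.

**Lemma 4.** *There is an $\omega$-psh function $V$ on $M_{L\delta}$ with $\omega+dd^cV\ge\theta\omega$ and $|V-U|\le C_1\theta$.*

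*Proof.* Work in the chart $O_k$, with $x\in O'_k\cap M_{L\delta}$. Fix $\zeta\in\mathbb C^n$ with $|\zeta|\le1$, and let $s\in\mathbb C$, $|s|<\delta$. The form $\omega$ is Lipschitz, and $|X+Y|^2\le(1+\delta)|X|^2+(1+\delta^{-1})|Y|^2$. Hence the pull-back of $\omega$ under $(x,s)\mapsto x+s\zeta$ is at most
$$(1+K\delta)\,\omega(x)+dd^c\big(K|s|^2/\delta\big)$$
for a uniform constant $K$. Define
$$U_k(x)=\inf_{0<|s|<\delta}\Big[\sup_{|\zeta|\le1}u(x+s\zeta)+\frac{K|s|^2}\delta+\theta\log\frac\delta{|s|}\Big].$$
The bracket is upper semicontinuous and depends on $s$ only through $|s|$. It becomes psh in $(x,s)$ after adding any local smooth $g(x)$ with $dd^cg\ge(1+K\delta)\omega$. By (P6), $U_k+g$ is psh for every such $g$. So $U_k$ is $(1+K\delta)\omega$-psh. By (∗),
$$|U_k-U|\le\theta\log L+K\delta\le D\theta,\qquad D=K+\log L .$$

Let $W(x)$ be the maximum of $U_k(x)+3D\theta\chi_k(x)$ over those $k$ with $x\in O_k'$. An index with $\chi_k(x)<1/3$ gives a value less than $U(x)+2D\theta$, while an index with $\chi_k(x)=1$ gives at least that value. So each index drops out before the edge of its chart. Thus $W$ is locally a finite maximum of $(1+C\theta)\omega$-psh functions, and $|W-U|\le4D\theta$. Take $V=\frac{1-\theta}{1+C\theta}\,W$. ∎

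### 4.3. End of the proof

**Near the boundary.** Let $\rho\in C^\infty(\overline M)$ solve $dd^c\rho\wedge\omega^{n-1}=-\omega^n$ with $\rho=0$ on $\partial M$. For $0<\varepsilon\le1$, extend and mollify $\underline u$ to get a smooth $f_\varepsilon$ on $\overline M$ with
$$\underline u\le f_\varepsilon\le\underline u+C\varepsilon^\alpha,\qquad \omega+dd^cf_\varepsilon\le C\varepsilon^{\alpha-2}\omega .$$
The maximum principle gives $u\le h\le f_\varepsilon+C\varepsilon^{\alpha-2}\rho$. At a point $x$ take $\varepsilon^2=\min(1,d(x,\partial M))$. Since $\rho\le C\,d(\cdot,\partial M)$, we obtain
$$0\le u-\underline u\le C\,d(\cdot,\partial M)^{\alpha/2}. \tag{8}$$

For small $r>0$ put
$$\theta=r^{\alpha/2},\qquad\delta=r^{1+6\ell},$$
and let $V$ be given by Lemma 4. By (8) and the Hölder continuity of $\underline u$,
$$S_\delta u-u\le C_2\theta\qquad\text{on }M\setminus M_{3Lr}. \tag{9}$$

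**In the interior.** We claim that, for small $r$,
$$\Lambda:=\sup_{M_{L\delta}}(V-u)\le(C_1+C_2+2)\,\theta. \tag{10}$$
Suppose not. Let $\kappa=c\,\theta r^2\le\theta$, where $c>0$ is a small uniform constant. Choose $x_0$ with $(V-u)(x_0)>\Lambda-\kappa$. Since $V\le S_\delta u+C_1\theta$, inequality (9) shows that $x_0\in M_{3Lr}$.

In a chart with $\chi_k(x_0)=1$, use the rescaled coordinate $x=x_0+rz$, $z\in B_3$. This ball lies in $M$ by (∗). If $c$ is small enough, then in the coordinate $z$ we have
$$3cr^2\beta\le\omega\le A_0\beta$$
with $A_0$ uniform. The function $v=\underline u+A_0|z|^2$ is psh, has uniformly bounded $C^{0,\alpha}$ norm, and satisfies $(dd^cv)^n\ge\mu$ by (1).

On $B_2\subset M_{L\delta}$ put
$$w=\max\big(u,\ V-\Lambda+2\kappa-3\kappa|z|^2\big).$$
This function is $\omega$-psh, because $3\kappa\beta\le\theta\omega$. It equals $u$ where $|z|^2\ge2/3$, so it extends by $u$ to $B_3$. Moreover $(w-u)(x_0)>\kappa$. Also $w\le S_\delta u$, because $\Lambda\ge C_1\theta+2\kappa$. Lemma 3 therefore gives
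$$\kappa\le C\,\|S_\delta u-u\|_{L^1(B_1)}^{1/\ell}. \tag{11}$$

To bound this norm, let $\phi=u+A_0|z|^2$, a bounded psh function. Let $\phi_\tau(z)$ be its mean over $B(z,\tau)$, where $\tau=(\delta/r)^{1/2}=r^{3\ell}$. Then $\phi\le\phi_\tau$, and $\phi_\tau$ is Lipschitz on $B_2$ with constant $C/\tau$. By (∗), the $d$-ball of radius $\delta$ about $z\in B_1$ lies in $\overline B(z,L\tau^2)$. Hence
$$0\le S_\delta u-u\le\phi_\tau-\phi+C\tau\qquad\text{on }B_1 .$$
By Fubini's theorem, $\int_{B_1}(\phi_\tau-\phi)\,\beta^n\le C\tau$, since only the shell $1-\tau\le|z|\le1+\tau$ contributes. So (11) gives
$$c\,r^{2+\alpha/2}\le C\tau^{1/\ell}=Cr^3,$$
which is false for small $r$. This proves (10).

**Conclusion.** By (10) and Lemma 4, there is a uniform $C_3$ such that $U<u+C_3\theta$ on $M_{L\delta}$. So for each $x\in M_{L\delta}$ there is $t\in(0,\delta)$ with
$$\big(S_tu(x)-u(x)\big)+\theta\log\frac\delta t\le C_3\theta .$$
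Both terms on the left are non-negative. Hence $t\ge e^{-C_3}\delta$ and $S_tu(x)-u(x)\le C_3\theta$. Together with (9), this shows that for all small $\delta$ and all $x,y\in M$,
$$d(x,y)\le e^{-C_3}\delta\quad\Longrightarrow\quad u(y)-u(x)\le C\theta=C\delta^{\gamma},\qquad\gamma=\frac{\alpha}{2(1+6\ell)} .$$
Since $u$ is bounded and has boundary limit $\varphi$, it belongs to $C^{0,\gamma}(\overline M)$. ∎
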